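\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakarrow}{\overset{(d)}{\Longrightarrow}}

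\title[A local limit theorem for critical component sizes]{A local limit theorem for component sizes in critical mean-field percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sizes of the largest components of a critical random graph with independent edges satisfy a joint local limit theorem as soon as they converge in distribution. We assume only that the expected degrees are bounded, that the edge probabilities stay away from one, and that the susceptibility obeys the mean-field upper bound below the critical window. This extends the local limit theorem of van der Hofstad, Kager and M\"uller \cite{HKM} from the Erd\H{o}s--R\'enyi graph to percolation on the hypercube, percolation on high-dimensional tori, and stochastic blockmodels. In particular, it strengthens the limit theorems of Blanc-Renaudie, Broutin and Nachmias \cite{BBN} and of Blanc-Renaudie and Nachmias \cite{BN} for the largest component sizes to approximation in total variation.
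\end{abstract}

\maketitle

\section{Introduction}

A large class of finite random graphs pass through their phase transition in the same way. On $N$ vertices there is a window of edge densities, of relative width $N^{-1/3}$, in which the largest components have order $N^{2/3}$ vertices and their sizes are not concentrated. Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1,BCHSS2} established such behavior for percolation on many transitive graphs, including the hypercube and high-dimensional tori.

The limit law for the Erd\H{o}s--R\'enyi graph was identified by Aldous \cite{Aldous}. If $\cC_1,\cC_2,\dots$ are the components of $G(N,N^{-1}+\lambda N^{-4/3})$ from largest to smallest, then
\begin{equation}\label{eqn:aldous}
\left(N^{-2/3}|\cC_i|;\ i\ge1\right)\weakarrow\bzeta^\lambda\qquad\text{in }\ell^2,
\end{equation}
for a random sequence $\bzeta^\lambda$ that we recall in Section \ref{sec:ER}. The same limit has since been found in many inhomogeneous models \cite{BBSW,BBBSW}, and recently for percolation on the hypercube \cite{BBN} and on high-dimensional tori \cite{BN}.

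Weak convergence does not determine the probability that the largest component has a prescribed size. It does not even exclude that this size is almost always even. For the Erd\H{o}s--R\'enyi graph the finer question was settled by van der Hofstad, Kager and M\"uller \cite{HKM}, who proved a local limit theorem for the $j$ largest components. The approach available there is enumeration: the probability that a vertex set is a component depends only on its cardinality, and is computed by counting connected graphs. On the hypercube or the torus it depends on the shape of the set. To our knowledge, even the upper bound $O(N^{-2/3})$ for a single point probability has not been available on these graphs.

We prove that the local limit theorem needs neither enumeration nor symmetry. Consider any random graph with independent edges, and let $\chi(p)$ be the largest expected size of the component of a vertex. Apart from a bound on the degrees, we assume only that
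\[
\chi\big((1-\eps)p\big)\le A/\eps\qquad\text{for }AN^{-1/3}\le\eps\le1 .
\]
We show that the joint mass function of the $j$ largest component sizes is then bounded and Lipschitz on the scale $N^{2/3}$, with constants that do not depend on the graph. Every weak limit therefore comes with a local limit theorem.

The proof bounds a Fourier transform. For each frequency $t$ we split the vertices into two types, so that the vertices of the second type form pieces with at most about $1/|t|$ vertices. Once the first type and the interiors of the pieces are known, the size of a large component contains a long sum of independent terms, one for each piece that can be attached or detached by a single edge. The difficulty is that a piece might touch the first type in so many places that it is almost never attached by just one edge. We exclude this by comparing the law of a piece at slightly higher and slightly lower densities.

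\subsubsection*{Organization of the paper}
Section \ref{sec:main} states the results. In Section \ref{sec:related} we compare them with earlier work and check our assumption in the examples. Section \ref{sec:explore} introduces the two types and the explorations that we use, and Section \ref{sec:tails} derives tail estimates for components and pieces. The Fourier bound is proved in Section \ref{sec:fourier}, and the main results follow in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Component sizes of the Erd\H{o}s--R\'enyi graph}\label{sec:ER}

Let $W$ be a standard Brownian motion and let $\lambda\in\R$. The sequence $\bzeta^\lambda=(\zeta^\lambda_1,\zeta^\lambda_2,\dots)$ in \eqref{eqn:aldous} lists, in decreasing order, the lengths of the excursions of $W(s)+\lambda s-s^2/2$ above its running minimum. All its entries are almost surely positive. Set
\[
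\Delta_j=\{\bx\in\R^j:x_1\ge\dots\ge x_j>0\},\qquad \Delta_j(a)=\{\bx\in\Delta_j:x_j\ge a\}.
\]
The vector $(\zeta_1^\lambda,\dots,\zeta_j^\lambda)$ has a continuous density $f_j^\lambda$ on $\Delta_j$. An exact expression for it is given in \cite{HKM}.

\subsection{The general model}

Let $V$ be a set of $N$ vertices, and throughout the paper write
\[
n=N^{2/3}.
\]
Let $p=(p_e)$ assign a number in $[0,1)$ to each unordered pair $e=xy$ of distinct vertices. In the graph $G(p)$ each pair $e$ is \emph{open} (an edge) with probability $p_e$ and \emph{closed} otherwise, independently. We write $\PR_p$ for its law and omit the subscript when no other probabilities are in use. Components will also be called clusters. The cluster of $v$ is $K_v$, and $\cC_1,\cC_2,\dots$ are the clusters in decreasing order of size, padded with empty sets. Define
\[
w_e=\frac{p_e}{1-p_e},\qquad w(D,S)=\sum_{x\in D,\,y\in S}w_{xy},\qquad \chi(p)=\max_{v\in V}\E_p|K_v|,
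\]
where $D$ and $S$ are disjoint sets of vertices. An event has \emph{odds} $w$ if it has probability $w/(1+w)$.

\begin{assumption}\label{ass:main}
For a constant $A\ge1$,
\begin{align}
&\sum_{y\ne x}w_{xy}\le A&&\text{for all }x\in V,\label{eqn:A1}\\
&\chi\big((1-\eps)p\big)\le A/\eps&&\text{whenever }AN^{-1/3}\le\eps\le1.\label{eqn:A2}
\end{align}
\end{assumption}

\begin{remark}\label{rem:mono}
Both conditions are upper bounds. They remain true, with the same $A$, when any of the $p_e$ are decreased.
\end{remark}

For an integer vector $\bk\in\Delta_j$, let $\sigma(\bk)$ be the number of permutations of the coordinates that fix $\bk$. Thus $\sigma(\bk)=1$ if $k_1>\dots>k_j$. Put
\[
P_j(\bk)=\sigma(\bk)\,\PR\big(|\cC_1|=k_1,\dots,|\cC_j|=k_j\big).
\]

\begin{theorem}\label{thm:lip}
Suppose that Assumption \ref{ass:main} holds, and let $j\ge1$ and $a>0$. There is a constant $C=C(A,j,a)$ such that, for all integer vectors $\bk,\bk'\in\Delta_j(an)$,
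\[
P_j(\bk)\le Cn^{-j}\qquad\text{and}\qquad|P_j(\bk)-P_j(\bk')|\le Cn^{-j-1}\|\bk-\bk'\|_1 .
\]
\end{theorem}

\begin{theorem}\label{thm:llt}
Consider a sequence of models with $N\to\infty$ that satisfy Assumption \ref{ass:main} with a common $A$. Suppose that
\[
n^{-1}\big(|\cC_1|,\dots,|\cC_j|\big)\weakarrow\bzeta=(\zeta_1,\dots,\zeta_j)\qquad\text{in }\R^j.
\]
Then the law of $\bzeta$ restricted to $\Delta_j$ has a density $f$. For every $a>0$, this density is bounded and Lipschitz on $\Delta_j(a)$, and
\begin{equation}\label{eqn:llt}
\sup_{\bk\in\Z^j\cap\Delta_j(an)}\left|n^jP_j(\bk)-f(\bk/n)\right|\longrightarrow0 .
\end{equation}
If $\zeta_j>0$ almost surely, then also
\begin{equation}\label{eqn:tv}
d_{\mathrm{TV}}\Big(\big(|\cC_1|,\dots,|\cC_j|\big),\ \big(\lceil n\zeta_1\rceil,\dots,\lceil n\zeta_j\rceil\big)\Big)\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
Neither condition of Assumption \ref{ass:main} can simply be dropped. If a perfect matching is opened with probability very close to one, then with high probability all sizes are even, although \eqref{eqn:A2} may hold. If we take $G(M,2/M)$ with $M=\lfloor n\rfloor$ and add isolated vertices, then \eqref{eqn:A1} holds, but $|\cC_1|$ has order $n$ and fluctuations of order $\sqrt n$. We make no claim about sizes $k_j=o(n)$, or about models with unbounded expected degrees.
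\end{remark}

We now apply Theorem \ref{thm:llt} to three families.

\subsection{The hypercube}

Consider bond percolation on $\{0,1\}^d$, so that $N=2^d$. Let $\kappa(\lambda)$ be the limit of $N^{-1/3}\E|K_v|$ in $G(N,N^{-1}+\lambda N^{-4/3})$, and let $p(\lambda)$ be the edge probability on the hypercube for which $\E|K_v|=\kappa(\lambda)N^{1/3}$. Blanc-Renaudie, Broutin and Nachmias \cite[Theorem 1.1]{BBN} prove that \eqref{eqn:aldous} holds at $p(\lambda)$ as $d\to\infty$.

\begin{theorem}\label{thm:cube}
For percolation on the hypercube at $p(\lambda)$, and for every $j\ge1$, both \eqref{eqn:llt} and \eqref{eqn:tv} hold with $\zeta_i=\zeta_i^\lambda$ and $f=f_j^\lambda$.
\end{theorem}

\subsection{High-dimensional tori}

Consider bond percolation on $(\Z/L\Z)^d$ as $L\to\infty$, so that $N=L^d$. We take either nearest-neighbor edges with $d$ fixed and large, or sufficiently spread-out edges with $d>6$ fixed. Let $p_c$ be the critical probability of the corresponding infinite lattice. Blanc-Renaudie and Nachmias \cite[Theorem 1.1]{BN} prove that there are constants $c_1,c_2>0$, depending on the lattice, such that $(c_2n^{-1}|\cC_i|;i\ge1)\weakarrow\bzeta^\lambda$ in $\ell^2$ whenever
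\begin{equation}\label{eqn:toruswindow}
p=p_c+c_1\lambda N^{-1/3}+o(N^{-1/3}).
\end{equation}

\begin{theorem}\label{thm:torus}
For percolation on these tori with $p$ as in \eqref{eqn:toruswindow}, and for every $j\ge1$, both \eqref{eqn:llt} and \eqref{eqn:tv} hold with $\zeta_i=\zeta_i^\lambda/c_2$ and $f(\bx)=c_2^{\,j}f_j^\lambda(c_2\bx)$.
\end{theorem}

\subsection{Stochastic blockmodels}

Divide $V$ into a fixed number of classes, of sizes $N_\alpha=\mu_\alpha N+O(N^{2/3})$ with $\mu_\alpha>0$. Join vertices in classes $\alpha$ and $\beta$ with probability $\kappa_{\alpha\beta}N^{-1}+O(N^{-4/3})$, where $(\kappa_{\alpha\beta})$ is symmetric and non-negative. Let $M=(\kappa_{\alpha\beta}\mu_\beta)$.

\begin{theorem}\label{thm:sbm}
If $M$ has spectral radius one, then the blockmodel satisfies Assumption \ref{ass:main} with a fixed $A$ for all large $N$. Hence \eqref{eqn:llt} holds along every sequence on which the rescaled sizes converge in distribution.
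\end{theorem}

The matrix $M$ need not be irreducible. When the lower-order terms converge, the required weak convergence is known for $M$ with positive entries \cite[Theorem 7.2]{BBBSW}, and for two classes when $M$ has zero diagonal \cite{Clancy}. It is also known in the regime of Konarovskyi and Limic \cite{KL}, where $M$ is the identity and the limit is their interacting multiplicative coalescent. Theorem \ref{thm:llt} shows in addition that the largest masses of that coalescent have a locally Lipschitz joint density on $\Delta_j$.

\section{Connections with Related Results}\label{sec:related}

Sections \ref{sec:explore}--\ref{sec:proofs} do not depend on this section.

\subsection{Local limit theorems}

The closest earlier result is \cite{HKM}. Related local estimates for the critical Erd\H{o}s--R\'enyi graph appear in \cite{LPW,Pittel,JS} and, recently, in \cite{Sun}. These works rest on the enumeration of connected graphs. On $\Z^d$ with $d$ large, Hara and Slade \cite{HS00} used the lace expansion to find the asymptotics of the probability that the critical cluster of the origin has exactly $k$ vertices. Their result does not describe the critical window of a finite graph. On the torus, Heydenreich and van der Hofstad \cite{HH11} showed that weak limits of the rescaled largest cluster size are non-degenerate.

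The strategy of deducing a local limit theorem from a global one by resampling a small part of the graph is due, for supercritical random hypergraphs, to Behrisch, Coja-Oghlan and Kang \cite{BCK} and to Bollob\'as and Riordan \cite{BR}. In that setting it is enough to resample objects of bounded size. Inside the critical window such objects smooth the law only on the scale $\sqrt n$, whereas the sizes fluctuate on the scale $n$, so pieces of all intermediate sizes are needed. Conditionally independent contributions to large critical clusters were used by van den Berg and Conijn \cite{BC} to study gaps between cluster sizes in the plane.

We use several tools from percolation theory. The decomposition into slightly subcritical clusters, or blobs, is central to \cite{BBSW,BBN,BN}. Our marks are the ghost field of \cite{AB}. Lemma \ref{lem:tail} is the relative entropy bound of Dewan and Muirhead \cite{DM} and Hutchcroft \cite{Hut22}, reproved here for inhomogeneous probabilities. Lemma \ref{lem:touch} is an exponential variant of the fluctuation argument of Aizenman, Kesten and Newman \cite{AKN}, which also underlies the two-ghost inequality of \cite{Hut20}.

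\subsection{Checking the assumption}

Suppose that \eqref{eqn:A1} holds with a constant $B\ge1$, and that there are probabilities $p^0$ such that
\begin{equation}\label{eqn:criterion}
p\le(1+BN^{-1/3})p^0\qquad\text{and}\qquad\chi\big((1-\eps)p^0\big)\le B/\eps\quad\text{for }0<\eps\le1 .
\end{equation}
Then Assumption \ref{ass:main} holds with $A=2B$, because $(1-\eps)p\le(1-\eps/2)p^0$ when $\eps\ge2BN^{-1/3}$. Given Theorem \ref{thm:llt} and the weak limits quoted above, it remains to check \eqref{eqn:A1} and \eqref{eqn:criterion} for large $N$.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Define $p^0$ by $\chi(p^0)=\lambda_0N^{1/3}$, where $\lambda_0>0$ is a small constant. The triangle condition holds at $p^0$ by \cite{BCHSS2}. By \cite[Theorems 1.1 and 1.2]{BCHSS1}, the product $dp^0$ is bounded away from $0$ and $\infty$, and $\chi(q)\le C/(d(p^0-q))$ for $q<p^0$. This gives the second part of \eqref{eqn:criterion}.

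By \cite[Theorem 1.1]{HN}, we have $\chi((1+\eps)p^0)=(4+o(1))\eps^2N$ whenever $N^{-1/3}\ll\eps\ll1$. Since $\chi$ is increasing and $\chi(p(\lambda))=O(N^{1/3})$, this forces $p(\lambda)\le(1+O(N^{-1/3}))p^0$. The first part of \eqref{eqn:criterion} follows, and so does \eqref{eqn:A1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $p^0=p_c$. The degree is fixed and $p_c<1$, so \eqref{eqn:A1} holds. The size of a cluster on the torus is stochastically dominated by the size of a cluster on the infinite lattice \cite[Proposition 2.1]{HH07}. On the lattice, the expected cluster size at $q<p_c$ is at most $C/(p_c-q)$ by \cite{AN,HS90}. This gives \eqref{eqn:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sbm}]
Condition \eqref{eqn:A1} is clear. Since $(\kappa_{\alpha\beta})$ is symmetric, $M$ is a direct sum of irreducible blocks. By the Perron--Frobenius theorem there is a strictly positive vector $u$ with $Mu\le u$. View $u$ as a function on $V$. For $B$ large, $p^0=p/(1+BN^{-1/3})$ satisfies $\sum_yp^0_{xy}u_y\le u_x$ for all $x$. Counting paths now gives
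\[
\chi\big((1-\eps)p^0\big)\le\frac{\max u}{\min u}\sum_{k\ge0}(1-\eps)^k=\frac{\max u}{\eps\min u}.\qedhere
\]
\end{proof}

\section{Exploring the graph}\label{sec:explore}

From now on Assumption \ref{ass:main} is in force.

\subsection{Searching a cluster}\label{sec:search}

Fix an order on $V$. For $v\in U\subset V$, the \emph{search of $v$ in $U$} is the following procedure. Initially only $v$ is found. Found vertices are processed in the order in which they were found. To process $x$, we test in turn each pair $xy$ with $y\in U$ not yet found, and declare $y$ found if $xy$ is open.

The final set $D$ of found vertices is the cluster of $v$ in the graph induced on $U$. Every tested pair has an endpoint in $D$, and no pair is tested twice. Exactly $|D|-1$ tested pairs are open. Let $F$ be the set of closed tested pairs. We call the list of tested pairs and their states the \emph{record} of the search.

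If $|s|\le1/(2A)$, then $1-(1+s)p_e=(1-p_e)(1-sw_e)$ and $|s|w_e\le1/2$. The likelihood ratio of the record under $\PR_{(1+s)p}$ with respect to $\PR_p$ is therefore
\begin{equation}\label{eqn:LR}
(1+s)^{|D|-1}\prod_{e\in F}(1-sw_e).
\end{equation}

\subsection{Two types of vertices}\label{sec:types}

Let $S\subset V$ be a random set. The components of the graph induced by $G(p)$ on $V\setminus S$ are called \emph{pieces}. We write $D_v$ for the piece containing $v$, with $D_v=\emptyset$ if $v\in S$. Let $\cG$ be the $\sigma$-field generated by $S$ and by the states of the pairs that have both or neither of their endpoints in $S$.

\begin{definition}
The set $S$ is \emph{$\eps$-admissible} if, given $\cG$, the pairs with exactly one endpoint in $S$ are independent and each such pair $e$ is open with odds $\eps w_e$.
\end{definition}

Our main example is the following. Fix $\eps\in(0,1]$ and $h>0$. Color each edge of $G(p)$ red with probability $\eps$ and blue otherwise, and mark each vertex with probability $1-e^{-h}$, all independently. The blue graph has the law of $G((1-\eps)p)$, and its components are called \emph{blobs}. Given that a pair $e$ is not blue, it is red with odds $\eps w_e$. A set of vertices is \emph{marked} if it contains a marked vertex.

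\begin{lemma}\label{lem:admissible}
The union $S$ of the marked blobs is $\eps$-admissible. Given $S$, the graph induced on $V\setminus S$ has its unconditioned law.
\end{lemma}

\begin{proof}
The event $\{S=U\}$ is the intersection of three events: every vertex of $U$ is joined to a marked vertex by a blue path inside $U$; no pair between $U$ and $V\setminus U$ is blue; and no vertex outside $U$ is marked. These events depend on disjoint families of independent variables, and none of them involves a pair inside $V\setminus U$.
\end{proof}

\subsection{Exploring blob by blob}

Let $g(B)$ be either the constant $1$ or the indicator that $B$ is unmarked. Let $\cB_v$ consist of the blob of $v$ and all blobs that can be reached from it along red edges, each of which leaves a blob with $g=1$. For the first choice of $g$, the set $\cB_v$ consists of the blobs in $K_v$. For the second choice, its unmarked members are the blobs in $D_v$.

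\begin{lemma}\label{lem:super}
Let $\psi(B)$ be a real function of a vertex set $B$ and its marks, and let $\beta>0$. Suppose that, for all $y\in U\subset V$, the cluster $B$ of $y$ in the blue graph induced on $U$ satisfies
\begin{equation}\label{eqn:onestep}
\E\exp\big(\psi(B)+\beta\eps A\,g(B)|B|\big)\le1+\beta .
\end{equation}
Then $\E\exp\big(\sum_{B\in\cB_v}\psi(B)\big)\le1+\beta$ for every $v$.
\end{lemma}

\begin{proof}
Keep a list of vertices, with repetitions allowed, which initially contains only $v$. At step $i$ remove a vertex $y$ from the list, and let $U$ be the complement of the blobs visited so far. If $y\notin U$, put $\psi_i=\xi_i=0$.

If $y\in U$, visit its blob $B$. To do so, reveal which pairs in $U$ with an endpoint in $B$ are blue, reveal the marks in $B$, and put $\psi_i=\psi(B)$. If $g(B)=1$, also reveal which pairs between $B$ and $U\setminus B$ are red, and for each red one add its endpoint in $U\setminus B$ to the list. Let $\xi_i$ be the number of entries added.

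Before step $i$, no pair or mark inside $U$ has been examined, so $B$ has the law in \eqref{eqn:onestep}. Given $B$ and its marks, the pairs between $B$ and $U\setminus B$ are independently red with probability at most $\eps w_e$. By \eqref{eqn:A1}, the conditional mean of $(1+\beta)^{\xi_i}$ is at most $\exp(\beta\eps Ag(B)|B|)$. Hence $\prod_{l\le i}e^{\psi_l}(1+\beta)^{\xi_l-1}$ is a supermartingale started at $1$.

The list becomes empty at a bounded stopping time $T=1+\sum_{l\le T}\xi_l$, and at that time the visited blobs are exactly those of $\cB_v$. The claim follows by optional stopping.
\end{proof}

\section{Some tail estimates}\label{sec:tails}

\subsection{Clusters}

\begin{lemma}\label{lem:treegraph}
If $AN^{-1/3}\le\eps\le1$, then for every $v$,
\[
\E_{(1-\eps)p}\left[|K_v|\exp\left(\frac{\eps^2|K_v|}{4A^2}\right)\right]\le\frac{2A}{\eps}.
\]
\end{lemma}

\begin{proof}
The tree-graph inequality of Aizenman and Newman \cite{AN}, see also \cite[Section 6.3]{Grimmett}, holds for any independent edges. It bounds the probability that $k+2$ given vertices lie in one cluster by a sum over $(2k-1)!!$ tree diagrams, each with $2k+1$ two-point functions. Fix one of the vertices to be $v$, and sum over the others starting from the leaves. With $X=A/\eps$, condition \eqref{eqn:A2} gives $\E_{(1-\eps)p}|K_v|^{k+1}\le(2k-1)!!\,X^{2k+1}$ for $k\ge0$. Therefore
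\[
\E_{(1-\eps)p}\big[|K_v|e^{s|K_v|}\big]\le X(1-2sX^2)^{-1/2},
\]
and we take $s=1/(4X^2)$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $AN^{-1/3}\le\tau\le1/(2A)$, then for every $v$,
\begin{equation}\label{eqn:supertail}
\PR_{(1+\tau)p}\big(|K_v|\ge\tau^{-2}\big)\le18A^2\tau .
\end{equation}
Moreover, with $A_0=36A^3$, for every $0<s\le n$ we have
\begin{equation}\label{eqn:tail}
\PR_p(|K_v|\ge s)\le A_0s^{-1/2}\qquad\text{and}\qquad\E_p\min(|K_v|,s)\le A_0s^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the law of the record of the search of $v$ in $V$ under $\PR_{(1\pm\tau)p}$. The relative entropy of a Bernoulli($q$) law with respect to a Bernoulli($q'$) law is at most $(q-q')^2/(q'(1-q'))$. For $q=(1-\tau)p_e$ and $q'=(1+\tau)p_e$ this is at most $8\tau^2w_e$. The chain rule and Assumption \ref{ass:main} give
\[
\operatorname{KL}(\mu_-\|\mu_+)\le8\tau^2\sum_e\mu_-(e\text{ is tested})\,w_e\le8\tau^2A\,\chi\big((1-\tau)p\big)\le8A^2\tau .
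\]
Relative entropy dominates $\sum_\omega(\sqrt{\mu_+(\omega)}-\sqrt{\mu_-(\omega)})^2$. Hence $\mu_+(E)\le2\mu_-(E)+16A^2\tau$ for every event $E$. For $E=\{|K_v|\ge\tau^{-2}\}$, Markov's inequality gives $\mu_-(E)\le A\tau$, and \eqref{eqn:supertail} follows.

If $4A^4\le s\le n$, take $\tau=As^{-1/2}$ to get $\PR_p(|K_v|\ge s)\le18A^3s^{-1/2}$. This bound is trivial for $s<4A^4$. Integrating it completes the proof of \eqref{eqn:tail}.
\end{proof}

A cluster or piece with at least $s$ vertices contributes at least $s$ to the number of $v$ with $|K_v|\ge s$. Since $N=n^{3/2}$, it follows that for $0<s\le n$ and any choice of $S$,
\begin{equation}\label{eqn:count}
\E\,\#\{\text{clusters of size}\ge s\}\le A_0(n/s)^{3/2},\qquad
\E\,\#\{\text{pieces of size}\ge s\}\le A_0(n/s)^{3/2}.
\end{equation}

\subsection{Blobs and pieces}\label{sec:pieces}

In the rest of this section, $S$ is the union of the marked blobs, with parameters
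\begin{equation}\label{eqn:params}
1\le m\le n/A^2,\qquad Q\ge1,\qquad\eps=m^{-1/2},\qquad h=Q/m .
\end{equation}
In particular $\eps\ge AN^{-1/3}$. By monotonicity, Lemma \ref{lem:treegraph} and \eqref{eqn:tail} apply to a cluster of the blue graph induced on any subset of $V$. Fix $\theta\le1\le M$, depending only on $A$, such that
\begin{equation}\label{eqn:theta}
\theta>0\qquad\text{and}\qquad2A_0\sqrt\theta+2Ae^{-M/(8A^2)}\le\frac1{2A}.
\end{equation}
For a cluster $K$, let $\Phi(K)$ be the number of unmarked blobs in $K$ with at least $\theta m$ vertices. We first show that $\Phi(K)$ is at least of order $|K|/m$.

\begin{lemma}\label{lem:many}
There are $c_0,C>0$, depending only on $A$ and $Q$, such that for all $v$ and all $x\ge1$,
\[
\PR\big(\Phi(K_v)\le c_0|K_v|/m-x\big)\le C\eps e^{-x}.
\]
\end{lemma}

\begin{proof}
Let $c_0=\min\{e^{-QM}/(4M),\,1/(16A^2)\}$ and $\alpha=c_0/m$. Let $\phi(B)$ be the indicator that $B$ is unmarked and $|B|\ge\theta m$. Take $B$ as in Lemma \ref{lem:super}. If $\theta m\le|B|\le Mm$, then averaging over the marks gives
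\[
\E\big[e^{2\alpha|B|-\phi(B)}\,\big|\,B\big]\le e^{2c_0M}\left(1-\tfrac12e^{-QM}\right)\le1 .
\]
For the other values of $|B|$ we use $e^{2\alpha|B|}\le1+2\alpha|B|e^{2\alpha|B|}$. If $|B|<\theta m$, then $e^{2\alpha|B|}\le2$. If $|B|>Mm$, then $e^{2\alpha|B|}\le e^{-M/(8A^2)}e^{\eps^2|B|/(4A^2)}$. By \eqref{eqn:tail}, Lemma \ref{lem:treegraph} and \eqref{eqn:theta},
\[
\E e^{2\alpha|B|-\phi(B)}\le1+\frac{2\alpha}{\eps}\left(2A_0\sqrt\theta+2Ae^{-M/(8A^2)}\right)\le1+\frac{\alpha}{A\eps}.
\]
This is \eqref{eqn:onestep} with $g=1$, $\psi(B)=\alpha|B|-\phi(B)$ and $\beta=\alpha/(A\eps)=c_0\eps/A$. Thus $Z=\alpha|K_v|-\Phi(K_v)$ satisfies $\E e^Z\le1+\beta$.

If $Z<0$, then $\Phi(K_v)\ge1$, and so $|K_v|\ge\theta m$. Hence
\[
\E(e^Z-1)_+\le\E(e^Z-1)+\PR(|K_v|\ge\theta m)\le\beta+A_0\theta^{-1/2}\eps .
\]
Markov's inequality finishes the proof.
\end{proof}

Next we show that pieces are rarely much larger than $1/h$.

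\begin{lemma}\label{lem:small}
If $Q\ge4A^2A_0^2$, then $\PR(|D_v|\ge s)\le2A_0\sqrt h\,e^{-hs/2}$ for all $v$ and all $s\ge2/h$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:super} with $g(B)$ the indicator that $B$ is unmarked, $\psi(B)=hg(B)|B|/2$ and $\beta=A_0\sqrt h$. The bound on $Q$ gives $\beta\eps A\le h/2$. Averaging over the marks and using \eqref{eqn:tail}, we find
\[
\E e^{hg(B)|B|}=1+\E\big[1-e^{-h|B|}\big]\le1+h\,\E\min(|B|,1/h)\le1+\beta .
\]
So \eqref{eqn:onestep} holds, and $\E[e^{h|D_v|/2}-1]\le\beta$. Now apply Markov's inequality.
\end{proof}

Finally we bound the contact between a piece and $S$. The trivial bound on $w(D,S)$ is $A|D|$. The next lemma gives a bound of order $\sqrt m$ for pieces whose size has order $m$.

\begin{lemma}\label{lem:touch}
If $\max(4,\theta^{-1/2})\,\eps\le\tau\le1/(2A)$, then for every $v$,
\[
\E\left[\exp\left(\frac{\tau}{8}\,w(D_v,S)-2A^2\tau^2|D_v|\right);\ |D_v|\ge\theta m\right]\le18A^2\tau .
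\]
\end{lemma}

\begin{proof}
Write $D=D_v$ and $E=\{|D|\ge\theta m\}$. On $E$, let $F$ be the set of closed pairs tested by the search of $v$ in $V\setminus S$, and let $\partial$ be the set of all pairs between $D$ and $S$. Define the $\cG$-measurable variables
\[
L^+=(1+\tau)^{|D|-1}\prod_{e\in F}(1-\tau w_e),\qquad
L^-=(1-\tau)^{|D|-1}\prod_{e\in F\cup\partial}(1+\tau w_e).
\]

Given $S$, the graph on $V\setminus S$ has its unconditioned law by Lemma \ref{lem:admissible}, and $L^+$ is the likelihood ratio \eqref{eqn:LR} with $s=\tau$. Since $\theta m\ge\tau^{-2}$, monotonicity and \eqref{eqn:supertail} give
\begin{equation}\label{eqn:up}
\E[L^+;E]\le\PR_{(1+\tau)p}(|K_v|\ge\theta m)\le18A^2\tau .
\end{equation}

Given $\cG$, all pairs of $\partial$ are closed with probability $\prod_{e\in\partial}(1+\eps w_e)^{-1}\ge e^{-\eps w(D,S)}$. When this happens, $K_v=D$ and the search of $v$ in the whole of $V$ has closed set $F\cup\partial$. Then $L^-$ is the likelihood ratio \eqref{eqn:LR} of that search with $s=-\tau$. Hence
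\begin{equation}\label{eqn:down}
\E\big[L^-e^{-\eps w(D,S)};E\big]\le\E[L^-;E,\ \partial\text{ is closed}]\le\PR_{(1-\tau)p}(|K_v|\ge\theta m)\le18A^2\tau .
\end{equation}

In the product $L^+L^-$, all terms of first order in $\tau$ cancel except those from $\partial$. Indeed, we have $1-x\ge e^{-2x}$ and $1+x\ge e^{x/2}$ on $[0,1/2]$, and $\sum_{e\in F}w_e^2\le A^2|D|$. Therefore
\[
L^+L^-=(1-\tau^2)^{|D|-1}\prod_{e\in F}(1-\tau^2w_e^2)\prod_{e\in\partial}(1+\tau w_e)
\ge\exp\left(\frac\tau2\,w(D,S)-4A^2\tau^2|D|\right).
\]
As $\eps\le\tau/4$, the exponential in the statement is at most
\[
\big(L^+\cdot L^-e^{-\eps w(D,S)}\big)^{1/2}\le\tfrac12\big(L^++L^-e^{-\eps w(D,S)}\big).
\]
The lemma follows from \eqref{eqn:up} and \eqref{eqn:down}.
\end{proof}

\section{Decay of the Fourier transform}\label{sec:fourier}

Fix $a\in(0,1]$ and an integer $r\ge1$. A cluster is \emph{large} if it has at least $\ell=an/2$ vertices. For a frequency $t\in[-\pi,\pi]$, set
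\[
R=n|t| .
\]
In this section the constants $c,C,R_0$ depend only on $A,a,r$. The threshold $R_0$ is chosen so large that the finitely many inequalities that we claim for large $R$ hold when $R\ge R_0$.

\subsection{Good pieces}

Given $\eps$ and $S$, call a piece $D$ \emph{good} if
\begin{equation}\label{eqn:good}
R^{-1/10}\le|t|\,|D|\le\pi\qquad\text{and}\qquad\eps w(D,S)\le\tfrac1{10}\log R .
\end{equation}
A good piece has at least $nR^{-11/10}$ vertices. By \eqref{eqn:count}, for $R\ge1$,
\begin{equation}\label{eqn:goodcount}
\E\,\#\{\text{good pieces}\}\le A_0R^2 .
\end{equation}

\begin{proposition}\label{prop:good}
If $R\ge R_0$, there are $\eps\in(0,1]$ and an $\eps$-admissible set $S$ such that
\[
\E\,\#\{\text{large clusters containing fewer than }R^{1/2}\text{ good pieces}\}\le CR^{-r}.
\]
\end{proposition}

\begin{proof}
\emph{Case 1: $|t|<R^{-1/10}$.} We use the construction of Section \ref{sec:pieces} with
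\[
m=\frac1{|t|\log R},\qquad\gamma=\max\{80(r+3),\theta^{-1/2}\},\qquad Q=4A^2\max\{A_0^2,\gamma^2(r+2)\}.
\]
Then $n/m=R\log R$ and $m\ge R^{1/10}/\log R$. For large $R$, condition \eqref{eqn:params} holds and $\tau=\gamma\eps$ satisfies the hypothesis of Lemma \ref{lem:touch}. Put
\[
m_1=2(r+2)Q^{-1}m\log R .
\]
For large $R$ we have $m\le m_1\le m\log R=1/|t|$.

Call a piece $D$ \emph{bad} if $|D|\ge m_1$, or if $\theta m\le|D|<m_1$ and $\eps w(D,S)>\frac1{10}\log R$. By Lemma \ref{lem:small}, $\PR(|D_v|\ge m_1)\le C\eps R^{-r-2}$. For a bad piece of the second kind, the exponent in Lemma \ref{lem:touch} is at least
\[
\left(\frac\gamma{80}-\frac{4A^2\gamma^2(r+2)}{Q}\right)\log R\ge(r+2)\log R .
\]
Thus $\PR(D_v\text{ is bad})\le C\eps R^{-r-2}$. Every bad piece has at least $\theta m$ vertices, so
\[
\E\,\#\{\text{bad pieces}\}\le CN\eps m^{-1}R^{-r-2}=C(R\log R)^{3/2}R^{-r-2}\le CR^{-r}.
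\]
This also bounds the expected number of clusters that contain a bad piece.

Next let $x=c_0\ell/(2m)=\frac14c_0aR\log R$. By Lemma \ref{lem:many}, the expected number of large clusters $K$ with $\Phi(K)\le x$ is at most
\[
CN\ell^{-1}\eps e^{-x}\le C(R\log R)^{1/2}e^{-x}\le CR^{-r}.
\]

Finally, let $K$ be a large cluster with $\Phi(K)>x$ and no bad piece. Each blob counted by $\Phi(K)$ lies in a piece $D\subset K$ with $\theta m\le|D|<m_1$. This piece is good, because it is not bad and $|t|\theta m=\theta/\log R\ge R^{-1/10}$. It contains at most $m_1/(\theta m)\le\theta^{-1}\log R$ of the counted blobs. So $K$ contains at least $\theta x/\log R\ge R^{1/2}$ good pieces.

\smallskip
\emph{Case 2: $|t|\ge R^{-1/10}$.} Now $R/\pi\le n\le R^{11/10}$, and hence $N\le R^2$. Let $d=\lceil R^{1/10}\rceil$. Put each vertex in $S$ with probability $1-1/d$, independently of everything else. This set is $1$-admissible, and we take $\eps=1$. By \eqref{eqn:A1}, every piece consisting of a single vertex is good when $R$ is large.

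The expected number of vertices of degree at least $d$ in $G(p)$ is at most $NA^d/d!\le CR^{-r}$. Condition on $G(p)$, and consider a large cluster in which all degrees are less than $d$. Greedily choose at least $\ell/d^2$ of its vertices at mutual distance at least three. A chosen vertex forms a piece by itself if it lies outside $S$ and all its neighbors lie in $S$. These events are independent, and each has probability at least $d^{-1}(1-1/d)^{d-1}\ge1/(3d)$.

For large $R$ we have $\ell/(3d^3)\ge2R^{1/2}$. By the Chernoff bound, the cluster contains fewer than $R^{1/2}$ good pieces with probability at most $\exp(-R^{1/2}/4)$. There are at most $R^2$ clusters, so the claim follows.
\end{proof}

\subsection{Leaves}

Keep $\eps$ and $S$ from Proposition \ref{prop:good}. A \emph{leaf} is a good piece that is joined to $S$ by exactly one edge.

\begin{lemma}\label{lem:leaves}
If $R\ge R_0$, then
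\[
\E\,\#\{\text{large clusters containing fewer than }R^{1/3}\text{ leaves}\}\le CR^{-r}.
\]
\end{lemma}

\begin{proof}
Condition on $\cG$. The pieces and the components of the graph induced on $S$ are then known, and the pairs between them are independent. Fix a good piece $D_0$, and explore its cluster as follows.

Whenever a piece is found, beginning with $D_0$, reveal at once all remaining pairs between it and $S$. The components of $S$ reached in this way are found. At all other times, reveal a single new pair between a found component of $S$ and a piece that is not yet found. If this pair is open, that piece is found. Stop when no such pair remains.

At the moment when a good piece $D\ne D_0$ is found, exactly one revealed pair between $D$ and $S$ is open. Its remaining pairs are all closed with conditional probability at least $e^{-\eps w(D,S)}\ge R^{-1/10}$, and in that case $D$ is a leaf. So the successive good pieces can be coupled with independent trials of success probability $R^{-1/10}$, in such a way that every success gives a leaf.

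For large $R$, the mean number of successes in $\lceil R^{1/2}\rceil-1$ trials is at least $2R^{1/3}$. By the Chernoff bound, the conditional probability that the cluster of $D_0$ contains at least $R^{1/2}$ good pieces but fewer than $R^{1/3}$ leaves is at most $\exp(-R^{1/3}/4)$. Sum over $D_0$, and use \eqref{eqn:goodcount} and Proposition \ref{prop:good}.
\end{proof}

\subsection{Summing over the second type}

Fix a smooth function $\rho:\R\to[0,1]$ that is supported in $[-a/2,a/2]$ and equals $1$ on $[-a/4,a/4]$. For a cluster $K$ and $b\le\infty$, let $I_b(K)$ be the indicator that every cluster other than $K$ has at most $b$ vertices.

\begin{proposition}\label{prop:fourier}
Let $k_0\ge an$ and $an\le b\le\infty$. Define
\[
\varphi(t)=\E\sum_K\rho\left(\frac{|K|-k_0}{n}\right)e^{it|K|}I_b(K),
\]
where the sum is over all clusters. Then $|\varphi(t)|\le C(1+n|t|)^{-r}$ for all $t\in[-\pi,\pi]$, with $C$ independent of $k_0$ and $b$.
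\end{proposition}

\begin{proof}
Only large clusters contribute to $\varphi$, so $|\varphi(t)|\le C$ by \eqref{eqn:count}. We may therefore assume that $R\ge R_0$. Take $\eps$ and $S$ from Proposition \ref{prop:good}.

\smallskip
\emph{Conditional independence.} Call a good piece \emph{free} if it is joined to $S$ by at most one edge. Let $\cH$ be generated by $\cG$, the set of free pieces, and the states of all pairs between $S$ and the pieces that are not free. Delete the free pieces from the graph, and call the components that remain \emph{cores}. They are $\cH$-measurable.

Every cluster is either a free piece with no edge to $S$, or the union $K(H)$ of a core $H$ and the free pieces attached to $H$. A free piece has at most $\pi n/R<\ell$ vertices. A cluster of the first kind therefore contributes nothing to the sum defining $\varphi$, and has no effect on $I_b$.

Given $\cH$, the free pieces behave independently. A free piece $D$ is either unattached or attached through a single pair $e$, with probabilities proportional to $1$ and $\eps w_e$, respectively. Fix a set $H\subset V$ and work on the event that $H$ is a core. Let $\cH_H$ be generated by $\cH$ and the edges joining free pieces to cores other than $H$. Then $I_b(K(H))$ is $\cH_H$-measurable.

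Given $\cH_H$, the free pieces not attached to another core are attached to $H$ independently, $D$ with odds $\eps w(D,S\cap H)$. Let $q_D$ be the corresponding probability. By \eqref{eqn:good}, $1-q_D\ge1/\log R$ for large $R$. Let $X_H$ be the number of free pieces attached to $H$, which is the number of leaves in $K(H)$, and put
\[
\Lambda_H=\sum_Dq_D=\E[X_H\mid\cH_H].
\]
Summing over cores, we get from \eqref{eqn:goodcount} that
\begin{equation}\label{eqn:Lambda}
\E\sum_H\Lambda_H=\E\sum_HX_H\le A_0R^2 .
\end{equation}
We split $\varphi(t)$ according to the size of $\Lambda_H$.

\smallskip
\emph{Cores with $\Lambda_H<R^{1/3}/6$.} Let $k=\lceil R^{1/3}\rceil$. For such a core,
\[
\PR(X_H\ge k\mid\cH_H)\le\Lambda_H^k/k!\le\Lambda_H(k/6)^{k-1}/k!\le6\cdot2^{-k}\Lambda_H .
\]
If $K(H)$ contributes to $\varphi$, then either $X_H\ge k$, or $K(H)$ is a large cluster with fewer than $R^{1/3}$ leaves. By \eqref{eqn:Lambda} and Lemma \ref{lem:leaves}, the total contribution of these cores is at most $CR^22^{-k}+CR^{-r}\le CR^{-r}$ in absolute value.

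\smallskip
\emph{Cores with $\Lambda_H\ge R^{1/3}/6$.} Suppose that $|u-t|\le|t|/2$. Every good piece satisfies $\frac12R^{-1/10}\le|u||D|\le3\pi/2$, and so $1-\cos(u|D|)\ge cR^{-1/5}$. Using $|1-q+qe^{iy}|\le\exp(-q(1-q)(1-\cos y))$, we obtain
\begin{equation}\label{eqn:char}
\left|\E\big[e^{iu|K(H)|}\,\big|\,\cH_H\big]\right|\le\exp\left(-\frac{c\Lambda_HR^{-1/5}}{\log R}\right)\le\exp\left(-\frac{cR^{2/15}}{\log R}\right).
\end{equation}
Write $\rho(x)=\int\hat\rho(\xi)e^{i\xi x}\,d\xi$, where $\hat\rho$ is a Schwartz function. Apply \eqref{eqn:char} with $u=t+\xi/n$ when $|\xi|\le R/2$, and the trivial bound otherwise. This gives
\begin{align*}
\left|\E\left[\rho\left(\frac{|K(H)|-k_0}{n}\right)e^{it|K(H)|}\,\Big|\,\cH_H\right]\right|
&\le C\exp\left(-\frac{cR^{2/15}}{\log R}\right)+\int_{|\xi|>R/2}|\hat\rho(\xi)|\,d\xi\\
&\le CR^{-r-2}.
\end{align*}
Both $\Lambda_H$ and $I_b(K(H))$ are $\cH_H$-measurable. By \eqref{eqn:Lambda}, the expected number of cores in this class is at most $CR^2$. Their total contribution is therefore at most $CR^{-r}$ in absolute value.
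\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{A preliminary lemma}

For $\bk\in\Z^j$ and $b\le\infty$, let $\nu_b(\bk)$ be the expected number of ordered $j$-tuples of distinct clusters, of sizes $k_1,\dots,k_j$, such that every other cluster has at most $b$ vertices.

\begin{lemma}\label{lem:nu}
Let $a\in(0,1]$ and suppose that $an\ge4$. There is $C=C(A,j,a)$ with the following property. If $\bk,\bk'\in\Z^j$ have all coordinates at least $an$, and $b,b'\ge an$ are integers, then
\[
\nu_b(\bk)\le\nu_\infty(\bk)\le Cn^{-j},\qquad
|\nu_b(\bk)-\nu_{b'}(\bk')|\le Cn^{-j-1}\big(\|\bk-\bk'\|_1+|b-b'|\big).
\]
\end{lemma}

\begin{proof}
First let $j=1$, and allow $b=\infty$. For an integer $k_0\ge an$, take $\varphi$ from Proposition \ref{prop:fourier} with $r=3$. For $k\in\{k_0,k_0+1\}$ we have $\rho((k-k_0)/n)=1$, so Fourier inversion gives
\[
\nu_b(k)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)e^{-itk}\,dt .
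\]
Consequently
\begin{equation}\label{eqn:j1}
\nu_b(k_0)\le\int_{-\pi}^\pi|\varphi(t)|\,dt\le\frac Cn,\qquad
|\nu_b(k_0+1)-\nu_b(k_0)|\le\int_{-\pi}^\pi|t\varphi(t)|\,dt\le\frac C{n^2}.
\end{equation}

Now let $j\ge2$ and fix a coordinate $i$. For $U\subset V$, let $\nu_b^U$ be defined from the probabilities obtained by setting $p_e=0$ for all pairs that meet $U$. By Remark \ref{rem:mono}, the bounds \eqref{eqn:j1} hold for $\nu_b^U$ with the same constant.

The event that given disjoint sets with union $U$ are clusters depends only on the pairs that meet $U$. In the modified model the vertices of $U$ are isolated, so they neither count towards $\nu_b^U(k_i)$ nor violate the bound $b$. Hence
\[
\nu_b(\bk)=\E\sum\nu_b^U(k_i),
\]
where the sum is over ordered tuples of distinct clusters of sizes $(k_l)_{l\ne i}$, and $U$ is the union of the tuple. By induction on $j$, the expected number of terms is at most $Cn^{-(j-1)}$. Thus $\nu_\infty(\bk)\le Cn^{-j}$, and increasing $k_i$ by one changes $\nu_b(\bk)$ by at most $Cn^{-j-1}$.

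Finally, a tuple that is counted by $\nu_{b+1}(\bk)$ but not by $\nu_b(\bk)$ can be extended by a cluster of size $b+1$. Therefore
\[
0\le\nu_{b+1}(\bk)-\nu_b(\bk)\le\nu_\infty(\bk,b+1)\le Cn^{-j-1}.
\]
The lemma follows by changing the coordinates of $(\bk,b)$ one unit at a time.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lip} and \ref{thm:llt}}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume that $a\le1$. We may also assume that $an\ge4$, since otherwise $N$ is bounded and the claim is trivial. Let $\bk\in\Delta_j(an)$ be an integer vector. Let $Y$ and $Y'$ be the numbers of tuples whose expectations are $\nu_{k_j}(\bk)$ and $\nu_\infty(\bk,k_j)$, respectively.

Outside the event $\{|\cC_1|=k_1,\dots,|\cC_j|=k_j\}$ we have $Y=0$. On this event, $Y=\sigma(\bk)$ if $|\cC_{j+1}|<k_j$, and $\sigma(\bk)\le Y\le Y'$ if $|\cC_{j+1}|=k_j$. It follows that
\[
0\le\nu_{k_j}(\bk)-P_j(\bk)\le\nu_\infty(\bk,k_j)\le Cn^{-j-1}.
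\]
Both assertions now follow from Lemma \ref{lem:nu}, since $\|\bk-\bk'\|_1\ge1$ when $\bk\ne\bk'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
For $\bx\in\Delta_j$ put $f_N(\bx)=n^jP_j(\lceil n\bx\rceil)$, where the ceiling is taken in each coordinate. By Theorem \ref{thm:lip}, on each $\Delta_j(a)$ we have
\[
f_N\le C\qquad\text{and}\qquad|f_N(\bx)-f_N(\bx')|\le C\big(\|\bx-\bx'\|_1+j/n\big).
\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $f_N$ converges uniformly on compact subsets of $\Delta_j$. The limit $f$ is bounded and Lipschitz on each $\Delta_j(a)$.

Let $\Psi$ be continuous with compact support in $(0,\infty)^j$. Then
\[
\E\Psi\big(|\cC_1|/n,\dots,|\cC_j|/n\big)=\sum_{\bk\in\Z^j\cap\Delta_j}\Psi(\bk/n)\,\frac{P_j(\bk)}{\sigma(\bk)} .
\]
Only $O(n^{j-1})$ of the non-zero terms have $\sigma(\bk)>1$, and each term is $O(n^{-j})$. Passing to the limit gives $\E\Psi(\bzeta)=\int_{\Delta_j}\Psi f$. So $f$ is a density for the law of $\bzeta$ on $\Delta_j$. Being continuous, it does not depend on the subsequence. Hence $f_N\to f$ uniformly on compact subsets of $\Delta_j$.

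To obtain \eqref{eqn:llt} it remains to treat large values of $k_1/n$. Let $\eta>0$, and suppose that $n^jP_j(\bk)\ge\eta$ for some $\bk\in\Delta_j(an)$. Put $\delta=\eta/(2jC)$, with $C$ from Theorem \ref{thm:lip}. Then $n^jP_j(\bk+\bu)\ge\eta/2$ for all integer vectors $\bu$ with $\delta n\ge u_1\ge\dots\ge u_j\ge0$. There are at least $(\delta n)^j/j!$ such vectors, and $\sigma\le j!$. Thus
\[
\PR(|\cC_1|\ge k_1)\ge\frac{\eta\delta^j}{2(j!)^2}.
\]
Since $|\cC_1|/n$ is tight, this forces $k_1\le C'n$ for a constant $C'$ that does not depend on $N$. So $f_N(\bx)<\eta$ whenever $\bx\in\Delta_j(a)$ and $x_1>C'$, and in the limit $f(\bx)\le\eta$ for the same $\bx$. Together with the convergence on compact sets, this proves \eqref{eqn:llt}.

Finally, suppose that $\zeta_j>0$ almost surely. Given $\eta>0$, choose a compact subset $J$ of the interior of $\Delta_j$ such that $\bzeta$ lies in the interior of $J$ with probability at least $1-\eta$. Uniformly over integer vectors $\bk\in nJ$, we have $\sigma(\bk)=1$ and
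\[
\PR(\lceil n\bzeta\rceil=\bk)=n^{-j}\big(f(\bk/n)+o(1)\big)=P_j(\bk)+o(n^{-j}).
\]
There are $O(n^j)$ such vectors. By weak convergence, each of the two laws in \eqref{eqn:tv} gives mass at least $1-\eta-o(1)$ to $nJ$. Their total variation distance is therefore at most $\eta+o(1)$, and \eqref{eqn:tv} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.}, 108:489--526, 1987.

\bibitem{AKN} M.~Aizenman, H.~Kesten, and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.}, 36:107--143, 1984.

\bibitem{Aldous} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.}, 25:812--854, 1997.

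\bibitem{BBBSW} J.~Baslingker, S.~Bhamidi, N.~Broutin, S.~Sen, and X.~Wang. Scaling limits and universality: critical percolation on weighted graphs converging to an $L^3$ graphon. arXiv:2303.10082.

\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan, and M.~Kang. Local limit theorems and number of connected hypergraphs. arXiv:0706.0497.

\bibitem{BC} J.~van den Berg and R.~Conijn. The gaps between the sizes of large clusters in 2D critical percolation. \emph{Electron. Commun. Probab.}, 18, 2013.

\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen, and X.~Wang. Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph. arXiv:1411.3417.

\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin, and A.~Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.

\bibitem{BN} A.~Blanc-Renaudie and A.~Nachmias. Critical percolation on the discrete torus in high dimensions. arXiv:2512.19672.

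\bibitem{BR} B.~Bollob\'as and O.~Riordan. Counting connected hypergraphs via the probabilistic method. \emph{Combin. Probab. Comput.}, 25:21--75, 2016.

\bibitem{BCHSS1} C.~Borgs, J.~T. Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer. Random subgraphs of finite graphs: I. The scaling window under the triangle condition. \emph{Random Structures Algorithms}, 27:137--184, 2005.

\bibitem{BCHSS2} C.~Borgs, J.~T. Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer. Random subgraphs of finite graphs: II. The lace expansion and the triangle condition. \emph{Ann. Probab.}, 33:1886--1944, 2005.

\bibitem{Clancy} D.~Clancy, Jr. Component sizes of rank-2 multiplicative random graphs. arXiv preprint, 2024.

\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. arXiv:2102.12123.

\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.

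\bibitem{HS90} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.}, 128:333--391, 1990.

\bibitem{HS00} T.~Hara and G.~Slade. The scaling limit of the incipient infinite cluster in high-dimensional percolation. II. Integrated super-Brownian excursion. \emph{J. Math. Phys.}, 41:1244--1293, 2000.

\bibitem{HH07} M.~Heydenreich and R.~van der Hofstad. Random graph asymptotics on high-dimensional tori. \emph{Comm. Math. Phys.}, 270:335--358, 2007.

\bibitem{HH11} M.~Heydenreich and R.~van der Hofstad. Random graph asymptotics on high-dimensional tori II: volume, diameter and mixing time. \emph{Probab. Theory Related Fields}, 149:397--415, 2011.

\bibitem{HKM} R.~van der Hofstad, W.~Kager, and T.~M\"uller. A local limit theorem for the critical random graph. \emph{Electron. Commun. Probab.}, 14:122--131, 2009.

\bibitem{HN} R.~van der Hofstad and A.~Nachmias. Hypercube percolation. \emph{J. Eur. Math. Soc.}, 19:725--814, 2017.

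\bibitem{Hut20} T.~Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.}, 48:1352--1371, 2020.

\bibitem{Hut22} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. arXiv:2106.06400.

\bibitem{JS} S.~Janson and J.~Spencer. A point process describing the component sizes in the critical window of the random graph evolution. \emph{Combin. Probab. Comput.}, 16:631--658, 2007.

\bibitem{KL} V.~Konarovskyi and V.~Limic. Stochastic block model in a new critical regime and the interacting multiplicative coalescent. \emph{Electron. J. Probab.}, 26, 2021.

\bibitem{LPW} T.~\L uczak, B.~Pittel, and J.~C. Wierman. The structure of a random graph at the point of the phase transition. \emph{Trans. Amer. Math. Soc.}, 341:721--748, 1994.

\bibitem{Pittel} B.~Pittel. On the largest component of the random graph at a nearcritical stage. \emph{J. Combin. Theory Ser. B}, 82:237--269, 2001.

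\bibitem{Sun} W.~Sun. Uniform high order factorial moment bounds for the critical Erd\H{o}s--R\'enyi component process. arXiv:2608.04799.

\end{thebibliography}

\end{document}
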